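\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Exact Phase Diagram and Tricritical Point of the Hump
  Transition in Relativistic Velocity Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine all the maxima of the equilibrium velocity distribution
  of a relativistic gas, for arbitrary temperature, chemical
  potential, and group velocity, and obtain the transition surface in
  closed form. The three statistics turn out to be inequivalent. A
  moving Maxwell-J\"uttner or Fermi-Dirac gas has at most two humps in
  one dimension, and exactly one in higher dimensions. A Bose-Einstein
  gas can have one more. In $d$ dimensions it has a tricritical point
  at $k_BT=mc^2/(d+1)$, where the exponents $1/2$ and $1/3$ of the
  transition become $1/4$ and $1/5$. Beyond this point, a gas that is
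  single peaked at rest can be bimodal for a moving observer, and its
  most probable velocity can jump. We find the sharp lower bound on
  the temperature at which this happens, and discuss the fermionic
  results for gapped graphene.
\end{abstract}

\maketitle

The equilibrium distribution of a relativistic gas goes back to
J\"uttner, who treated classical particles in 1911 and quantum ones in
1928 \cite{juttner}. Molecular dynamics has since supported its
classical form \cite{cubero,barati}. In 2012, Mendoza, Ara\'ujo,
Succi, and Herrmann showed that, in velocity space, its single peak
splits on heating into two humps, a ring, or a shell, depending on the
dimension $d$ \cite{mendoza}. They solved the gas at rest for zero
chemical potential and found the same behavior for the three
statistics. For a gas moving with velocity $U$, they observed
numerically that the distance between the peaks jumps by
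$\Delta_j\sim U^\beta$, with $\beta=0.32\pm0.02$. Montakhab,
Shahsavar, and Ghodrat then built a Landau theory for the classical
gas, in which the most probable velocity grows as $U^{1/3}$ at the
critical temperature, and computed numerically how the chemical
potential shifts that temperature in quantum gases \cite{montakhab}.
Later work has considered modified distributions \cite{curado} and
intermediate statistics \cite{gentile}. To our knowledge, the number
of humps and the location of the transition have remained undetermined
for a moving gas.

In this Letter, we solve this problem over the whole parameter space,
with no expansion in the velocities. The solution rests on a power of
the distribution whose inflection points transform as ordinary
velocities under a boost, so that a single count in the rest frame
fixes the shape seen by every observer. It proves that $\beta=1/3$ at
zero chemical potential. It also reveals, for bosons, a tricritical
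point and a first-order transition that are absent from the earlier
picture. We first state the phase diagram, then derive it, and finally
work out its consequences.

In units $c=k_B=m=1$, the distribution is \cite{kremer,mendoza}
\begin{equation}\label{dist}
  f(\vec v)=\frac{A\gamma^{n}}{e^{x-\eta}+\lambda},\qquad
  x=\xi\gamma\gamma_U(1-\vec v\cdot\vec U),
\end{equation}
where $\gamma$ and $\gamma_U$ are the Lorentz factors of $\vec v$ and
$\vec U$, $\xi=1/T$, $\eta=\mu/T$, and $A$ is a normalization. The
values $\lambda=1,0,-1$ correspond to fermions, classical particles,
and bosons. Bosons are taken uncondensed, $\mu<1$. We write
\begin{equation}
  n=d+2,\qquad \nu=d+1,\qquad U=\tanh u .
\end{equation}
A \emph{hump} is a local maximum of $f$, the density with respect to
$d^dv$. As in Refs.~\cite{mendoza,montakhab}, the transitions are
changes in the shape of this density, not singularities of the
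thermodynamic functions. We take $d=1,2,3$. The restriction enters a
single inequality, and we show below that the number of humps does not
depend on it.

The phase diagram involves the two real branches of the Lambert
function \cite{corless}, through
\begin{equation}\label{xpm}
  x_+=n+W_0(q),\qquad x_-=n+W_{-1}(q),
\end{equation}
with $q=\lambda ne^{\eta-n}$. For $\lambda\geq0$ only $x_+$ exists.
For bosons both exist if $\eta\leq\eta_t\equiv\nu-\ln n$, and neither
does otherwise. For bosons we also need a curve $\xi_w(\eta)$. It
equals $x_-$ for $0<\eta\leq\eta_t$, and for $\eta>\eta_t$ it is given
parametrically by
\begin{subequations}\label{wing}
\begin{align}
  \eta_w(\rho)&=(\nu-\rho)\Big(1+\frac{3\rho^2}{L}\Big)
  +\ln\frac{1+\rho}{n},\label{winga}\\
  \xi_w^2&=(\nu-\rho)^2\Big[\Big(1+\frac{3\rho^2}{L}\Big)^2
  -\frac{3\rho}{L}\Big].\label{wingb}
\end{align}
\end{subequations}
Here $L=\nu(1+\rho)-2\rho^2$, and $\rho$ runs from $0$ to the positive
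zero $\rho_L<\nu$ of $L$. The states $(T,\mu)$ fall into three
classes. \emph{Class III} consists of the bosonic states with
$0<\eta<\xi<\xi_w(\eta)$. \emph{Class II} consists of all other states
for which $x_+$ exists and $\xi<x_+$. \emph{Class I} contains the rest.

Our main result is the following. \emph{A state of class I has exactly
one hump for every $U$. A state of class II has a threshold rapidity
$u_2<0$, and a state of class III has two thresholds, $u_1>0$ and
$u_2\leq u_1$, given by Eq.~\eqref{ui} below. For $U>0$, the humps of
these states are exactly those listed in Table~\ref{tab}. Hence a
moving classical or Fermi gas has at most two humps in $d=1$ and
exactly one in $d\geq2$. A moving Bose gas has at most three in $d=1$
and at most two in $d\geq2$. All these bounds are attained.}

\begin{table}[b]
  \caption{Maxima of $f$ along the direction of motion in classes II
    and III, for $U=\tanh u>0$. The last two columns give their nature
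    in the full velocity space.\label{tab}}
  \begin{ruledtabular}
  \begin{tabular}{llllll}
    Maximum & Velocity & Class & Exists iff & $d=1$ & $d\geq2$\\
    \hline
    front   & $v>U$ & II, III & $u>u_2$  & hump & hump\\
    central & $v>U$ & III     & $u<u_1$  & hump & hump\\
    rear    & $v<0$ & II, III & $u<-u_2$ & hump & saddle\\
  \end{tabular}
  \end{ruledtabular}
\end{table}

To prove this, we introduce
\begin{equation}
  b(x)=n\,(1+\lambda e^{\eta-x})>0,\qquad \rho(x)=\nu-b(x),
\end{equation}
which obey $b'=-\rho'=1+\rho$. One has $\rho<-1$ for fermions,
$\rho=-1$ for classical particles, and $-1<\rho<\nu$ for bosons.
Differentiating Eq.~\eqref{dist} gives
\begin{equation}\label{grad}
  \nabla\ln f=\frac{n\gamma^2}{b}
  \Big[(b-x)\,\vec v+\frac{\xi\gamma_U}{\gamma}\,\vec U\Big].
\end{equation}
For $U>0$, every stationary point therefore lies on the axis of
motion, with a signed velocity $v\neq0$ that has the sign of $x-b$. By
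the same equation, $\partial f/\partial(v_\perp^2)$ has the sign of
$b-x$, where $v_\perp$ is the transverse velocity. A maximum along the
axis is thus a hump if $v>0$, and a saddle if $v<0$ and $d\geq2$.

On the axis we set $v=\tanh(s+u)$, so that $s$ is the rapidity in the
rest frame and $x=\xi\cosh s$. Negative powers of a density are a
familiar tool in the theory of generalized concavity \cite{borell},
and the one suited to boosts is
\begin{equation}\label{power}
  (f/A)^{-1/n}=\frac{\psi(s)}{\cosh(s+u)},\quad
  \psi=(e^{x-\eta}+\lambda)^{1/n}.
\end{equation}
Its derivative with respect to $v$ is
\begin{equation}\label{J}
  J=\psi\cosh(s+u)\,[G(s)-\tanh(s+u)],
\end{equation}
where
\begin{equation}\label{G}
  G(s)=\frac{1}{\psi}\frac{d\psi}{ds}=\frac{\xi\sinh s}{b}
  =\frac{x}{b}\tanh s .
\end{equation}
The axial maxima of $f$ are the points where $J$ changes from negative
to positive. Note that $J<0$ for $s\to-\infty$ and $J>0$ for
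$s\to\infty$. A second derivative gives
$dJ/ds=(d^2\psi/ds^2-\psi)\cosh(s+u)$, that is,
\begin{subequations}\label{D}
\begin{align}
  dJ/ds&=\psi\cosh(s+u)\,D(x)/b^2,\\
  D(x)&=b\,(x-b)-\rho\,(x^2-\xi^2).
\end{align}
\end{subequations}
The function $D$ does not contain $U$. The intervals of $s$ on which
$J$ increases are therefore the same for all observers.

We now show that, for $x>\xi$, $D$ has no sign change in class I,
exactly one zero $x_2$ in class II, and exactly two zeros $x_1<x_2$ in
class III, the zeros in the last two cases being simple. Since $D>0$
for large $x$, this fixes its sign everywhere.

Consider first $x-b$, whose first two derivatives are $-\rho$ and
$1+\rho$. Its zeros are the numbers $x_\pm$ of Eq.~\eqref{xpm}. For
$\lambda\geq0$ it is increasing. For bosons it is strictly convex, and
attains its minimum, $\eta-\eta_t$, at $x_*=\eta+\ln n$, where $\rho$
changes from positive to negative. It equals $\eta$ at $x=\eta$. Hence,
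for $\eta<\eta_t$, one has $x_-<x_*<x_+$ and $x_-<\nu<x_+$, and
$x_->\eta$ holds precisely when $\eta>0$.

At a zero of $D$ with $x>\xi$, the quantities $x-b$ and $\rho$ are
both negative, both positive, or both zero. In the first two cases we
hold $\eta$ fixed and write $D=\rho\,(\xi^2-\Xi)$, with
\begin{subequations}\label{Xi}
\begin{align}
  \Xi(x)&=x^2-b\,(x-b)/\rho<x^2,\\
  \Xi'(x)&=2x+b-\nu(1+\rho)(x-b)/\rho^2\label{Xib}\\
  &=3b-(x-b)L/\rho^2 .\label{Xic}
\end{align}
\end{subequations}
It remains to count the solutions of $\Xi=\xi^2$. They satisfy $x>\xi$
automatically, and are simple zeros of $D$ whenever $\Xi'\neq0$.

(a) \emph{Both negative.} The interval is $0<x<x_+$ for
$\lambda\geq0$, and $\max(0,x_*)<x<x_+$ for bosons with $\eta<\eta_t$.
If $\lambda\leq0$, then $1+\rho\geq0$ and Eq.~\eqref{Xib} gives
$\Xi'>0$. For fermions, $0<b-x<b$ and $4|1+\rho|\leq\rho^2$, so that
$\Xi'>2x+b(1-\nu/4)>0$. This is the only place where $d\leq3$ is used.
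Thus $\Xi$ rises from a nonpositive limit to $x_+^2$. There is one
simple zero if $\xi<x_+$, and none otherwise.

(b) \emph{Both positive.} This requires bosons with $\eta>0$. The
interval is $\eta<x<x_-$ for $\eta\leq\eta_t$, and $\eta<x<x_*$ for
$\eta>\eta_t$. At its left end $b\to0$ and $\Xi\to\eta^2<\xi^2$. Where
$L\leq0$, Eq.~\eqref{Xic} gives $\Xi'>0$. Where $L>0$, we substitute
$x=\eta-\ln[(1+\rho)/n]$ and find
\begin{equation}\label{Xiw}
  \Xi'=\frac{L}{\rho^2}\,[\eta_w(\rho)-\eta],
\end{equation}
with $\eta_w$ as in Eq.~\eqref{winga}. This function is strictly
increasing on $(0,\rho_L)$. Indeed, using $0<L<\nu(1+\rho)$,
\begin{align}
  \frac{L^2}{\rho}\frac{d\eta_w}{d\rho}
  &=3\nu b\,(2+\rho)-3\rho L-\frac{L^2}{1+\rho}\nonumber\\
  &>3\nu b\,(2+\rho)-(3\rho+\nu)L\nonumber\\
  &=2\rho b^2+(5\nu^2-9\nu\rho+4\rho^3).
\end{align}
The last bracket is positive for $\rho\leq10/9$, because $\nu\geq2$.
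It is also positive for $\rho>10/9$, because its discriminant in $\nu$,
$81\rho^2-80\rho^3$, is then negative. So $\eta_w$ increases from
$\eta_w(0)=\eta_t$ to $+\infty$.

For $\eta\leq\eta_t$, it follows that $\Xi$ rises from $\eta^2$ to
$x_-^2$ with $\Xi'>0$. This gives one simple zero if $\xi<x_-$, and
none otherwise. For $\eta>\eta_t$, $\Xi$ rises to a single maximum,
located where $\eta_w(\rho)=\eta$, and then falls to $-\infty$. At the
maximum $x=b(1+3\rho^2/L)$, and $\Xi$ takes the value $\xi_w^2$ of
Eq.~\eqref{wingb}. There are two simple zeros if $\xi<\xi_w$, and no
sign change otherwise.

(c) \emph{Both zero.} This happens only for bosons with $\eta=\eta_t$,
at $x=\nu$. That point lies in the range $x>\xi$ if $\xi<\nu$, and is
then a simple zero, since $D'=\nu^2-\xi^2$. Adding the three cases
gives the announced count.

Table~\ref{tab} now follows. In class I, $J$ is strictly increasing
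and vanishes once, at the only maximum of $f$. In the other classes,
define $s_i>0$ by $x_i=\xi\cosh s_i$ and let
\begin{equation}\label{ui}
  u_i=\artanh G(s_i)-s_i ,
\end{equation}
with $u_i=+\infty$ if $G(s_i)\geq1$. By Eq.~\eqref{G}, $u_i$ has the
sign of $x_i-b(x_i)$. Thus $u_1>0$, while $u_2<0$ except for bosons
with $\eta\geq\eta_t$. By Eq.~\eqref{J}, $J(s_i)$ has the sign of
$u_i-u$, and $J(-s_i)$ has the sign of $-u_i-u$. In class III, $J$
decreases on $(s_1,s_2)$, so $u_2<u_1$ whenever $u_2$ is finite, and
$u_1$ is infinite otherwise.

The function $J$ increases only on $(s_2,\infty)$, on
$(-\infty,-s_2)$, and, in class III, on $(-s_1,s_1)$. Each interval
holds at most one maximum of $f$. The first holds the front maximum
iff $J(s_2)<0$, that is, $u>u_2$. The second holds the rear one iff
$J(-s_2)>0$, that is, $u<-u_2$. The third holds the central one iff
$-u_1<u<u_1$, and it lies at $s>0$ because $J(0)<0$. At each maximum
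$v=G(s)$ has the sign of $s$, which settles its nature in $d\geq2$.
For small $U$, class II has both a front and a rear maximum, and class
III with $\eta<\eta_t$ has all three. This completes the proof.

For $d>3$, only the count for fermions needs a separate argument. If
$\lambda\geq0$ or $\eta\leq0$, a stationary point with $v>0$ has $x>b$
and $\rho<0$, hence $D>0$. All zeros of $J$ with $s>0$ are then upward
crossings, so there is exactly one, in any dimension. It is the global
maximum, since $f(v)>f(-v)$ for $v>0$, and it is analytic in $T$,
$\mu$, and $U>0$ by the implicit function theorem. The discontinuous
transition of Ref.~\cite{mendoza} is therefore a spinodal: a secondary
maximum appears on the axis, while the most probable velocity changes
smoothly.

The transition surface can be written in closed form. At a zero of
$D$, put $V=G(s)$. Then $x^2-\xi^2=b^2V^2$, and $D=0$ becomes
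$x=b(1+\rho V^2)$, so that $\tanh s=V/(1+\rho V^2)$. At a threshold
$J$ vanishes as well, and $V=\tanh(s+u)$ is the velocity at which a
maximum appears or disappears. Solving for the parameters, we obtain
\begin{subequations}\label{surface}
\begin{align}
  U&=\frac{\rho V^3}{1+(\rho-1)V^2},\\
  \frac1T&=(\nu-\rho)\sqrt{(1+\rho V^2)^2-V^2},\label{surfb}\\
  \lambda e^{\mu/T}&=-\frac{1+\rho}{n}\,e^{(\nu-\rho)(1+\rho V^2)},
\end{align}
\end{subequations}
where $\rho<\nu$, $\rho V>0$, and $|V|<\min(1,1+\rho V^2)$, and where
$\mu<1$ is required for bosons. Conversely, each such pair $(\rho,V)$
gives $J=dJ/ds=0$. This one surface contains every transition of
Table~\ref{tab}, for the three statistics.

For the classical gas $\rho=-1$. With $z=-V$, which runs from $0$ to
$(\sqrt5-1)/2$, the critical temperature and the jump of the distance
$\Delta$ between the front and rear maxima are
\begin{subequations}\label{MJ}
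\begin{gather}
  U=\frac{z^3}{1-2z^2},\qquad
  T_c=\frac{1}{n\sqrt{1-3z^2+z^4}},\\
  \Delta_j=z\left[2+\sqrt{\frac{1-2z^2}{1-z^2}}\,\right].\label{jump}
\end{gather}
\end{subequations}
To obtain Eq.~\eqref{jump}, square the condition $J=0$. This gives the
quartic $v^2(1-v^2)=C(v-U)^2$, with
$C=(\xi\gamma_U/n)^2=(1-2z^2)^2/(1-z^2)$. It has the double root $-z$,
so the other two roots have sum $2z$ and product $z^4/(1-z^2)$. One of
them lies in $(0,U)$ and the other in $(U,1)$, and the latter is the
front hump. The jump is thus independent of $d$ at every $U$, and tends
to the golden ratio as $U\to1$. For small $U$,
$\Delta_j=3U^{1/3}[1-\frac56U^{2/3}+\dots]$. The correction lowers the
slope of a logarithmic fit, in line with the value measured in
Ref.~\cite{mendoza}.

The trends of $T_c$ reported there also follow. Fix $\eta$, with
$\eta\leq0$ for bosons. Then $x/b$ increases with $x$, since
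$b-xb'=n[1+\lambda(1+x)e^{\eta-x}]>0$, so raising $T$ or $d$ lowers
$G(s)$ at every $s>0$. By Eq.~\eqref{J}, the rear maximum exists iff
$u<s-\artanh G(s)$ for some $s>0$ with $G(s)<1$. In class II, the
maximum of the right-hand side is therefore $-u_2$. It grows strictly
with $T$, starting from zero at $T=1/x_+$, and diverges as
$T\to\infty$, where $\lim G\leq1/n$. Hence $T_c(U)$ is unique,
increases with $U$, and decreases with $d$.

Let us turn to bosons at fixed $\mu$, starting at rest. By
Eq.~\eqref{grad}, $f$ grows with the speed where $x<b$. The origin is
a peak when $\xi>b(\xi)$, and there is a ring (two humps in $d=1$, a
shell in $d=3$) at $\gamma=x_+/\xi$ when $\eta<\eta_t$ and $\xi<x_+$.
The ratio $\xi/b(\xi)$ increases with both $\xi$ and $\mu$, and tends
to $1/[n(1-\mu)]$ as $\xi\to0$. If $\mu<\nu/n$, it thus crosses unity
at a single point $\xi_0(\mu)$, which decreases with $\mu$. This point
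equals $\nu$ at
\begin{equation}\label{tcp}
  T_t=\frac{1}{d+1},\qquad \mu_t=1-\frac{\ln(d+2)}{d+1},
\end{equation}
where $q=-1/e$ is the branch point of the Lambert function. For
$\mu<\mu_t$ one has $\xi_0>\nu$, so $\xi_0=x_+$, and the peak opens
continuously into the ring, as in Ref.~\cite{mendoza}. For $\mu>\mu_t$,
the ring is born away from the origin, at $\eta=\eta_t$ and $x=\nu$.
Its temperature and diameter at birth are
\begin{equation}
  T=T_t\,\mu/\mu_t,\qquad \Delta_j=2\sqrt{1-\mu_t^2/\mu^2}.
\end{equation}
The transition is then discontinuous even at $U=0$. The ring coexists
with the central peak up to $T=1/\xi_0$, and at all higher
temperatures if $\mu\geq\nu/n$. Equation~\eqref{tcp} thus defines a
tricritical point \cite{griffiths}, with $\mu_t\simeq0.451$, $0.538$,
and $0.598$ for $d=1,2,3$.

The exponents follow from the condition $J=0$, written as
\begin{equation}\label{landau}
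  u=\artanh G(s)-s=-\tau s+a_3s^3+a_5s^5+\dots,
\end{equation}
with $\tau=1-\xi/b(\xi)$ and coefficients analytic in $T$ and $\mu$.
When $\tau=0$, the left-hand expansion starts as $s\,(x-b)/b$, and
$x-\xi\simeq\xi s^2/2$. The derivatives of $x-b$ found above then give
$a_3=-\rho(\xi)/2=[1+W_0(q)]/2$ on the critical line $\xi=x_+$. At the
tricritical point they give $a_3=0$ and $a_5=\nu/8$.

The rear maximum is born at a double root $s=-\sigma$ of
Eq.~\eqref{landau}. If $a_3>0$, then to leading order
$\tau=3a_3\sigma^2$ and $u=2a_3\sigma^3$, and the front hump is the
simple root $s=2\sigma$. Therefore
\begin{equation}\label{third}
  \Delta_j\simeq3\left[\frac{U}{1+W_0(q)}\right]^{1/3}
  \qquad(U\to0),
\end{equation}
with $q$ evaluated on the critical line. This proves $\beta=1/3$ for
all three statistics, including the case $\mu=0$ of
Ref.~\cite{mendoza}. The exponent agrees with that of the classical
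critical isotherm in Ref.~\cite{montakhab}. The amplitude, however,
diverges at the tricritical point. For $\mu=\mu_t$ and
$\varepsilon=T/T_t-1$, one has $\tau\simeq\mu_t\varepsilon$ and
$a_3=O(\varepsilon)$, so the cubic term is negligible. Now
$\tau=5a_5\sigma^4$ and $u=4a_5\sigma^5$, and the front hump is at
$s=r\sigma$, where $r\simeq1.651$ is the positive root of
$r^5-5r-4=0$. The laws at rest and in motion become, respectively,
\begin{equation}
  \Delta\simeq2\Big(\frac{8\mu_t\varepsilon}{\nu}\Big)^{1/4},\qquad
  \Delta_j\simeq(1+r)\Big(\frac{2U}{\nu}\Big)^{1/5}.
\end{equation}

For $\eta>\eta_t$, a Bose gas at rest has a single peak. Yet, if it is
in class III, it has two co-moving humps for $u_2<u<u_1$, in any
dimension. Motion here creates bimodality, whereas in class II it can
only remove it. Let $\Lambda$ be the logarithm of the ratio between
the heights of the front and central humps, and $v_f$ and $v_c$ their
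velocities. Both are stationary in $s$, so Eq.~\eqref{power} gives
\begin{equation}
  d\Lambda/du=n\,(v_f-v_c)>0 .
\end{equation}
Suppose that $u_1$ is finite. At $u=u_2$ the front hump merges with
the valley between the two, so $\Lambda<0$. At $u=u_1$ the central one
does, so $\Lambda>0$. There is therefore exactly one rapidity in
between at which the most probable velocity jumps. This is a
first-order transition, with $u_1$ and $u_2$ as its spinodals. They
meet at $\xi=\xi_w$, on the curve $V^2=3\rho/L$ of the surface
\eqref{surface}. This curve is the critical line that bounds a wing of
the tricritical point. For instance, in $d=3$ the value $\rho=1$ gives
the critical point $T=2/\sqrt{63}$, $U=1/\sqrt8$,
$\eta=9/2+\ln(2/5)$.

The critical line reaches $V=U=1$ when $L=3\rho$, that is, at
\begin{equation}
  \rho_e=\frac{d-2+\sqrt{n^2+8}}{4},\quad
  \xi_e=(\nu-\rho_e)\sqrt{\rho_e(\rho_e+2)} .
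\end{equation}
This yields a sharp bound: \emph{whatever $\mu$ and $U>0$, two
co-moving humps require}
\begin{equation}\label{Tstar}
  T>T_*=1/\max(\nu,\xi_e).
\end{equation}
Indeed, they require class III and $V=G(s_2)<1$. If $\eta\leq\eta_t$,
then $\xi<x_-\leq\nu$. Otherwise $0<\rho<\nu$ at $x_2$, and $\xi$ is
given by Eq.~\eqref{surfb}. Its square is strictly convex in $V^2$, so
it is smaller than the larger of its values at $V=0$ and $V=1$. These
are $(\nu-\rho)^2<\nu^2$ and $(\nu-\rho)^2\rho(\rho+2)$. The latter is
maximal where $L=3\rho$, and is thus at most $\xi_e^2$. To see that the
bound is sharp, take $0<\rho<\rho_e$, $\eta=\eta_w(\rho)$, and $\xi$
slightly below $\xi_w$. Then both $G(s_i)$ are below unity, so
$0<u_2<u_1<\infty$, and $\xi_w$ tends to $\nu$ and $\xi_e$ at the two
ends of this range of $\rho$. One finds $T_*=1/2$, $0.283$, and $0.173$
for $d=1,2,3$. In three dimensions, a moving Bose gas can thus be
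bimodal below $T=1/5$, where every classical or Bose gas at rest is
still single peaked.

The fermionic results apply to the gapped graphene considered in
Ref.~\cite{mendoza}, where $d=2$, the Fermi velocity $v_F$ replaces
$c$, and $mv_F^2$ is half the gap. At rest, the condition
$\xi<b(\xi)$ shows that the ring is always present for $\xi\leq4$, and
otherwise appears at $\eta_c=\xi+\ln(\xi/4-1)$. This is the exact form
of the onset that was fitted there by a straight line. In a
current-carrying state described by Eq.~\eqref{dist}, the ring tilts
into one hump and one saddle. The hollow that it encloses survives
until it merges with the saddle at $u=-u_2$, on the surface
\eqref{surface}. For $\mu>1$ and $T\to0$, $G(s)$ tends to zero for
$\cosh s<\mu$ and diverges beyond. The critical drift then tends to
$v_F\sqrt{1-\mu^{-2}}$, the speed of the carriers at the Fermi level.

In summary, we have found the number and nature of the maxima of the
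relativistic equilibrium distribution for every temperature, chemical
potential, and observer, together with a closed form for the surface
on which they change. Classical and Fermi gases have one co-moving
hump, and their transition has the exponent $\beta=1/3$. Bose gases
share this behavior at small chemical potential. At larger chemical
potential they have a tricritical point, a second co-moving hump, and
a first-order transition of the most probable velocity, which can be
crossed by a change of frame alone.

\end{document}
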